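\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\ZZ}{\mathbb{Z}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\interior}{int}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem{ex}{Example}

\begin{document}

\title[Area, perimeter and transitivity]{Area, perimeter and transitivity of
partially hyperbolic endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andersson and Ranter proved that a partially hyperbolic endomorphism of the
two-torus is transitive if its linear part is expanding with integer
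eigenvalues and its Jacobian everywhere exceeds the spectral radius of the
linear part. We give a short and elementary proof. In the universal cover, the
iterates of a suitable small triangle grow faster in area than in perimeter, so
they eventually contain a fundamental domain. The argument needs no center
foliation, semiconjugacy or classification theorem, and it applies equally when
the eigenvalues are irrational.
\end{abstract}

\maketitle

\section{Introduction}

An expanding map of the torus is transitive for a very plain reason: a small
disc grows in every direction until it covers the whole space. It has been known
since the work of Shub \cite{Shub} that such a map is even conjugate to a linear
one. The other maps in its homotopy class are less well understood. Some are
robustly transitive without being expanding \cite{LP}, while others have
attractors. Among local diffeomorphisms of $\TT$ in such a class, transitivity
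is known to follow from preservation of area \cite{And} and, more generally,
from the absence of wandering points \cite{Ran}. It does not follow from
expansion of area.

\begin{ex}[after {\cite[Example 1]{AR}}]\label{product}
Given $0<\delta<1$, let $g$ be a smooth circle map of degree two with an
attracting fixed point and with $1-\delta<g'<3$. The map
$(x,y)\mapsto(3x,g(y))$ has Jacobian greater than $3(1-\delta)$. It has an
attracting circle, so it is not transitive.
\end{ex}

Andersson and Ranter \cite{AR} discovered that, in the presence of partial
hyperbolicity, the number $3$ in this example is the exact threshold. To state
their result we need a few definitions.

By an \emph{endomorphism} we mean a $C^1$ local diffeomorphism $f$ of
$\TT=\RR/\ZZ$. Its \emph{linear part} is the integer matrix $A$ by which it acts
on first homology, and $\rho(A)$ denotes the spectral radius of $A$. A
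\emph{cone field} $\cC$ assigns to each $p\in\TT$ a closed double sector
$\cC_p\subset T_p\TT$ bounded by two distinct lines. As usual (see e.g.\
\cite{AR2}), it is understood to depend continuously on $p$. We call $f$
\emph{partially hyperbolic} if there are a cone field $\cC$ and an integer
$\ell\geq1$ such that
\begin{equation}\label{cone}
Df^\ell_p(\cC_p\setminus\{0\})\subset\interior\cC_{f^\ell(p)}
\quad\text{for all }p\in\TT
\end{equation}
and $Df^\ell$ uniformly expands the vectors of $\cC$. Finally, $f$ is
\emph{transitive} if some forward orbit is dense.

\begin{thm*}[Andersson and Ranter \cite{AR}]
Let $f$ be a partially hyperbolic endomorphism of $\TT$. If the eigenvalues of
its linear part are integers with $|\lambda_1|\geq|\lambda_2|>1$, and if
$|\det Df_p|>|\lambda_1|$ for all $p$, then $f$ is transitive.
\end{thm*}

The purpose of this paper is to give a direct proof. Following \cite{AR}, we say
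that $f$ is \emph{strongly volume expanding} if there are $c>0$ and
$\lambda>\rho(A)$ such that
\begin{equation}\label{sve}
|\det Df^n_p|\geq c\lambda^n\quad\text{for all }p\in\TT\text{ and }n\geq0.
\end{equation}
The maps in the theorem above satisfy \eqref{sve} with $c=1$ and
$\lambda=\min_p|\det Df_p|$.

\begin{theorem}\label{main}
Let $f$ be a strongly volume expanding endomorphism of $\TT$ with a cone field
satisfying \eqref{cone}. Then $f$ is topologically exact: for each non-empty
open set $U\subset\TT$ we have $f^n(U)=\TT$ for all large $n$.
\end{theorem}

An exact map is mixing, and it has a dense orbit by Baire's theorem. So
Theorem~\ref{main} contains the theorem of Andersson and Ranter, together with
the stronger conclusion recorded in \cite[Remark 3.7]{AR}. Condition
\eqref{cone} is $C^1$ open. So is \eqref{sve}, because it is equivalent to
having $\min_p|\det Df^k_p|>\rho(A)^k$ for some $k\geq1$, and nearby maps have
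the same linear part. We therefore recover robust transitivity as well.

\begin{corA}
A strongly volume expanding partially hyperbolic endomorphism of $\TT$ has a
$C^1$ neighbourhood consisting of topologically exact maps. In particular, it is
$C^1$ robustly transitive.
\end{corA}

The proof in \cite{AR}, which is the only earlier one we know of, uses Franks'
semiconjugacy and Blichfeldt's theorem to rule out periodic center annuli. It
then invokes the classification of Hall and Hammerlindl \cite{HH}, which rests
on the branching foliations of Burago and Ivanov \cite{BI}, to obtain a center
foliation and a leaf conjugacy to $A$. Further properties of the leaf conjugacy,
extracted from the proofs in \cite{HH}, turn $f$ into a skew product.

We use none of these tools. Instead we lift $f$ to the plane and iterate a small
triangle whose three sides are tangent to the cone field. Its area grows at rate
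at least $\lambda$, and we show that its perimeter grows at rate at most
$\rho(A)$. A region whose area is much larger than its perimeter contains a unit
disc, and a unit disc projects onto the torus. The perimeter is estimated by
counting crossings with a single circle transverse to the cones, which need not
be invariant. Since this circle has nothing to do with the eigenvectors of $A$,
Theorem~\ref{main} also covers irrational eigenvalues; see Section~\ref{example}
for an example. For such eigenvalues, Yu \cite{Yu} has shown that area expansion
implies conjugacy to an expanding $A$, provided that $f$ is $C^3$ and has an
invariant unstable bundle. The second theorem of \cite{AR}, which also concerns
maps with such a bundle, is not discussed here.

Several of our ingredients have precedents. The idea of playing area against
diameter in the universal cover is taken from \cite[Lemma 3.2]{AR}, and a
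similar condition on the Jacobian had been used on $\mathbb{T}^3$ by Rodriguez
Hertz, Ures and Yang \cite{RHUY}. Controlling the length of an unstable curve by
its progress across a transverse foliation is familiar from the work of Brin,
Burago and Ivanov \cite{BBI} and from \cite[Section 4]{HH}. Closing up a
recurrent orbit to obtain a transverse circle is classical, and a version of it
appears in \cite{Yu}. That an excess of area over perimeter forces a region to
contain lattice points is known from the theorem of Jarn\'ik and Steinhaus
\cite{St}. What we add is the use of this last principle to prove exactness, and
Lemma~\ref{hit}, which allows one circle to do the work of the center foliation.

\section{Some Preliminaries}

Let $f$ be as in Theorem~\ref{main}, with a lift $\tf:\RR\to\RR$. Since $f$ is a
covering map, $\tf$ is a diffeomorphism and $|\det A|\geq1$. The map $\tf-A$ is
$\ZZ$-periodic, hence bounded. Fix a number $\mu$ with
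\[
1\leq\rho(A)<\mu<\lambda .
\]

\begin{lemma}\label{growth}
There is $K>0$ such that, for every compact set $S\subset\RR$ of diameter at
most one and every $n\geq0$,
\[
\diam\tf^n(S)\leq K\mu^n
\qquad\text{and}\qquad
\Leb(\tf^n(S))\geq c\lambda^n\Leb(S).
\]
\end{lemma}

\begin{proof}
Write $\tf=A+b$. By induction,
$\tf^n=A^n+\sum_{j=0}^{n-1}A^j\circ b\circ\tf^{\,n-1-j}$. Choose $M$ with
$\|A^j\|\leq M\mu^j$ for all $j\geq0$. The first inequality then holds with
$K=M+2M\|b\|_\infty/(\mu-1)$. The second follows from \eqref{sve} by a change of
variables.
\end{proof}

\subsection{Changing coordinates}

We use two textbook facts about surfaces.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A continuous vector field on a closed disc which is transverse
to the boundary has a zero (Poincar\'e--Hopf; see \cite[\S6]{Mil}).
\item\label{T2} A smooth simple closed curve in $\TT$ either bounds a disc or is
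sent to $\{0\}\times S^1$ by a diffeomorphism of $\TT$ (classification of
surfaces; see \cite[\S1.3]{FM}).
\end{enumerate}

\begin{lemma}\label{coordinates}
It suffices to prove Theorem~\ref{main} under the following extra assumptions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{one} $\ell=1$;
\item\label{oriented} there is a continuous vector field $Y$ on $\TT$ with
$Y(p)\in\cC_p\setminus\{0\}$ for all $p$;
\item\label{vertical} the vector $(0,1)$ lies outside $\cC_p$ for all
$p\in\{0\}\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{one}, replace $f$ by $f^\ell$, whose linear part is $A^\ell$. As $f$ is
onto, it is exact whenever $f^\ell$ is.

For \ref{oriented}, lift $\cC$ to the plane, where its bisector is spanned by a
continuous unit vector field. An integer translation preserves this field up to
sign, so the field is $2\ZZ$-periodic. Now replace $\tf$ by
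$p\mapsto\frac12\tf(2p)$ and $\cC_p$ by $\cC_{2p}$. The resulting endomorphism
has linear part $A$ and satisfies \eqref{cone}, \eqref{sve} and \ref{oriented}.
It has $f$ as a factor via $p\mapsto2p$, and factors of exact maps are exact.

For \ref{vertical}, approximate the unit normal of the bisector to get a smooth
vector field $X$ on $\TT$ with $X(p)\notin\cC_p$ for all $p$. Take a recurrent
point of its flow (any point of a minimal set) and a chart $(-2,2)^2$ centered
there in which $X$ points horizontally to the right. For small $\delta>0$, all
directions of slope at most $\delta$ in absolute value lie outside $\cC$ on the
rectangle $R=[-1,1]\times[-\delta,\delta]$. The orbit of the center leaves $R$
at $(1,0)$ and first returns to $R$ at some point $(-1,s)$ with
$|s|\leq\delta$. Join $(-1,s)$ to $(1,0)$ inside $R$ by the graph of a smooth
function which is constant near $\pm1$ and has derivative at most $\delta$ in
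absolute value. Together with the orbit segment, this gives a smooth simple
closed curve whose tangent directions lie outside $\cC$.

This curve is transverse to $Y$, so by \ref{T1} it bounds no disc. Conjugate $f$
by the diffeomorphism given by \ref{T2}, and push $\cC$ and $Y$ forward. This
replaces $A$ by a conjugate matrix and affects \eqref{sve} only through the
constant $c$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

From now on $f$ satisfies the assumptions of Lemma~\ref{coordinates}, and the
constants $c,\lambda,\mu,K$ refer to this map. We lift $\cC$ and $Y$ to $\RR$. A
\emph{$u$-curve} is a $C^1$ map $\gamma$ from a compact interval to $\RR$ with
$\gamma'(t)\in\cC_{\gamma(t)}\setminus\{0\}$ for all $t$. By \eqref{cone}, $\tf$
sends $u$-curves to $u$-curves. For $j\in\Z$, we call the line $\{j\}\times\R$ a
\emph{wall} and the set $(j,j+1)\times\R$ a \emph{strip}.

\begin{lemma}\label{once}
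A $u$-curve meets each wall at most once. If its two endpoints lie in the same
strip, then the whole curve lies in that strip.
\end{lemma}

\begin{proof}
Let $\cC^+_p$ be the component of $\cC_p\setminus\{0\}$ containing $Y(p)$.
Reversing the curve if necessary, we may assume that its velocity always lies in
$\cC^+$. Over the circle $\{0\}\times S^1$, the first coordinate of the vectors
in $\cC^+$ never vanishes, so by connectedness it has constant sign. Hence every
meeting with a wall is a transverse crossing, and all crossings go in the same
direction. So once the curve has met a wall, it stays on the far side of it.
\end{proof}

The next lemma is the main step. If an iterate of a $u$-curve is trapped in a
strip, then so is the iterate of a disc of definite size, and a strip has too
little room for that.

\begin{lemma}\label{hit}
There is $N\geq1$ such that $\tf^N\circ\gamma$ meets a wall for every $u$-curve
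$\gamma$ of length one.
\end{lemma}

\begin{proof}
By \eqref{cone} and the compactness of the set of unit vectors of $\cC$ over
$\TT$, there is $0<\epsilon<\frac12$ such that, for every $p\in\RR$ and every
unit vector $w\in\cC_p$,
\begin{equation}\label{room}
\|p'-p\|\leq\epsilon,\quad\|w'-w\|\leq4\epsilon
\quad\Longrightarrow\quad
D\tf_{p'}(w')\in\cC_{\tf(p')}\setminus\{0\}.
\end{equation}
Choose $N\geq1$ with $c\lambda^N\pi\epsilon^2>K\mu^N$.

Let $\gamma:[0,1]\to\RR$ be a $u$-curve parametrized by arc length, and suppose
that $\tf^N\circ\gamma$ meets no wall. Then it lies in a strip $W$. For
$v\in\RR$ with $\|v\|\leq\epsilon$, put
\[
\gamma_v(t)=\gamma(t)+4t(1-t)\,v .
\]
By \eqref{room}, $\tf\circ\gamma_v$ is a $u$-curve, and hence so is
$\tf^N\circ\gamma_v$. The latter has the same endpoints as $\tf^N\circ\gamma$,
so it lies in $W$ by Lemma~\ref{once}. The midpoints
$\gamma_v(\frac12)=\gamma(\frac12)+v$ fill a disc $B$ of radius $\epsilon$, and
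therefore $\tf^N(B)\subset W$. Since $W$ has width one, Lemma~\ref{growth} gives
\[
c\lambda^N\pi\epsilon^2\leq\Leb(\tf^N(B))\leq\diam\tf^N(B)\leq K\mu^N,
\]
contrary to the choice of $N$.
\end{proof}

\begin{lemma}\label{length}
If $\gamma$ is a $u$-curve of diameter at most one, then
\[
\length(\tf^n\circ\gamma)\leq2K\mu^{n+N}+3\quad\text{for all }n\geq0.
\]
\end{lemma}

\begin{proof}
Let $m$ be the integer part of the length of $\tf^n\circ\gamma$, and mark off
$m$ consecutive arcs of length one along this curve. By Lemma~\ref{hit}, the
parameter interval of each arc contains a time at which $\tf^{n+N}\circ\gamma$
meets a wall. Each such time belongs to at most two of these intervals. On the
other hand, $\tf^{n+N}\circ\gamma$ meets at most $K\mu^{n+N}+1$ walls by
Lemma~\ref{growth}, and each of them only once by Lemma~\ref{once}. Thus
$m\leq2(K\mu^{n+N}+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
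Let $p\in\RR$ project to a point of $U$, and choose three distinct lines in the
interior of $\cC_p$. Let $T$ be a closed triangle containing $p$ with sides
parallel to these lines. If $T$ is small enough, then it projects into $U$, it
has diameter at most one, and its sides are $u$-curves.

Put $T_n=\tf^n(T)$. Its boundary $\partial T_n=\tf^n(\partial T)$ is a closed
curve of length $L_n=O(\mu^n)$, by Lemma~\ref{length}. Placing centers at unit
steps along this curve, we can cover the set of points within distance one of
$\partial T_n$ by at most $L_n+1$ discs of radius two. This set therefore has
area $O(\mu^n)$, whereas $\Leb(T_n)\geq c\lambda^n\Leb(T)$. So for all large $n$
some point of $T_n$ is at distance greater than one from $\partial T_n$. The
unit disc around that point lies in $T_n$ and contains a translate of $[0,1]^2$.
Hence $T_n$ projects onto $\TT$, and $f^n(U)=\TT$.
\end{proof}

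\section{An example}\label{example}

We finish by modifying the example in \cite[Section 5]{AR} so that its linear
part has irrational eigenvalues. Let
\[
f(x,y)=\Bigl(6x+y+\frac{\sin(2\pi x)}{\pi},\;
x+2y-\cos^2(\pi x)\frac{\sin(2\pi y)}{2\pi}\Bigr).
\]
The linear part $A=\left(\begin{smallmatrix}6&1\\1&2\end{smallmatrix}\right)$
has eigenvalues $4\pm\sqrt5$. Writing $t=\cos^2(\pi x)\in[0,1]$, we have
\[
Df=\begin{pmatrix}4+4t&1\\ a&d\end{pmatrix},
\qquad
\begin{aligned}
a&=1+\tfrac12\sin(2\pi x)\sin(2\pi y)\in[\tfrac12,\tfrac32],\\
d&=2-t\cos(2\pi y)\in[2-t,2+t].
\end{aligned}
\]
Hence $\det Df\geq(4+4t)(2-t)-\frac32\geq\frac{13}{2}>\rho(A)$. If $|r|\leq1$
and $(u_1,u_2)$ is the image of the vector $(1,r)$ under $Df$, then $u_1\geq3$
and $u_1\pm u_2\geq\frac32+3t>0$. So the constant cone field
$\{|v_2|\leq|v_1|\}$ satisfies \eqref{cone} with $\ell=1$, and its vectors are
expanded. By Corollary~A, $f$ is robustly transitive. It is not expanding, since
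the origin is a fixed saddle with eigenvalues $(9\pm\sqrt{53})/2$.

\end{document}
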